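\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}

\def\remark{{\bf {\bigskip}{\noindent}Remark. }}
\def\example{{\bf {\bigskip}{\noindent}Example: }}

\newcommand{\bdy}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\hfhat}{\widehat{\mathit{HF}}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Tors}{Tors}

\title[Piecewise multilinearity under Dehn filling]{The piecewise multilinearity of Heegaard Floer homology under Dehn filling}
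\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a $3$-manifold whose boundary consists of $n$ tori. The Euler characteristic of the Heegaard Floer homology of a Dehn filling of $M$ is, up to sign, a multilinear function of the $n$ slopes. We prove that away from the zero set of this function the dimension of the Floer homology is piecewise multilinear, with walls parallel to the coordinate axes at rational slopes of controlled height. As an application, we show that the L-space surgeries on an arbitrary link have the rational staircase structure of a ziggurat. They form a finite union of rational boxes near every real multislope off the zero set, and near every rational multislope whose filling has no non-separating sphere.
\end{abstract}

\maketitle

\section{Introduction}

Heegaard Floer homology, defined by Ozsv\'ath and Szab\'o, assigns a finite-dimensional $\F_2$-vector space $\hfhat(Y)$ to a closed, oriented $3$-manifold $Y$. If $Y$ is a rational homology sphere, the Euler characteristic of this space is $|H_1(Y;\Z)|$, and $Y$ is called an \emph{L-space} when the dimension equals the Euler characteristic. The L-space conjecture predicts that an irreducible rational homology sphere is an L-space exactly when it has no co-orientable taut foliation, and exactly when its fundamental group is not left-orderable \cite{bgw, juh}.

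The dependence of $\hfhat$ on a single Dehn filling slope is well understood. Rasmussen and Rasmussen showed that a manifold with torus boundary and at least two L-space fillings has an interval of them, whose endpoints can be read from the Turaev torsion \cite{rr}. Hanselman, Rasmussen and Watson showed that the dimension of $\hfhat$ is a piecewise linear function of the slope, apart from the rational longitude \cite{hrw}.

With several boundary components, the picture is more intricate. The link surgery formula \cite{mo} computes any one filling, but it does not make the dependence on the slopes visible. The set of L-space fillings has been described for particular families, such as Seifert fibered spaces \cite{jn, na, ls3}, algebraic links and their satellites \cite{sr}, and two-bridge links \cite{sz}. Integer surgeries on L-space links are studied in \cite{liu, gn}. Already for Seifert fibered spaces, this set is bounded by a staircase with infinitely many steps. Calegari and Walker named such staircases \emph{ziggurats}, and proved rationality and stability theorems for the ones that come from rotation numbers \cite{cw}. Massoni and Zung recently studied the ziggurats formed by the boundary multislopes of taut foliations. As a step toward the L-space conjecture, they proposed showing that the non-L-space surgeries on an arbitrary link have the same kind of structure \cite[Section 0.8]{mz}. In this paper we prove rationality and stability for the L-space surgeries on every link, as a consequence of a theorem about the dimension of $\hfhat$ itself.

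Our description of the Euler characteristic parallels the decategorification of bordered Floer homology \cite{lot}, due to Petkova \cite{pet}. She showed that the Euler characteristic of a bordered manifold $Y$ is a multiple of the Pl\"ucker point of the kernel of $H_1(\bdy Y)\to H_1(Y)$, that it is computed by the minors of an intersection matrix, and that gluing becomes a pairing. We use such a matrix twice. Its determinant is the Euler characteristic of a filling, and its cofactors describe embedded surfaces. When the determinant is large compared to the cofactors, these surfaces force the surgery exact triangle to split.

Let $M$ be a compact, connected, oriented $3$-manifold whose boundary is a union of tori $T_1,\ldots,T_n$. Fix a basis $m_i,\ell_i$ of each $H_1(T_i;\Z)$, and give $V_i=H_1(T_i;\R)$ the norm $|pm_i+q\ell_i|=|p|+|q|$. The space of \emph{multislopes} is the $n$-torus
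$$\cS=\mathbb P(V_1)\times\cdots\times\mathbb P(V_n).$$
We represent a rational slope by a primitive integral vector $s_i$, and call $|s_i|$ its \emph{height}. For a rational multislope $s=(s_1,\ldots,s_n)$, let $M(s)$ be the Dehn filling, and write
$$h(s)=\dim_{\F_2}\hfhat(M(s)).$$
A \emph{box} is a subset $I_1\times\cdots\times I_n$ of $\cS$, where each $I_j$ is a closed arc with rational endpoints or a single rational point.

In Section \ref{eulersec}, we write the Pl\"ucker point of $M$ as a non-zero multilinear form $P$ on $V_1\times\cdots\times V_n$. It defines a continuous function on $\cS$ and a hypersurface, the \emph{discriminant}, by
$$\rho(s)=\frac{|P(s_1,\ldots,s_n)|}{|s_1|\cdots|s_n|},\qquad\qquad \cD=\{s\in\cS \mid \rho(s)=0\}.$$
If $M$ is the exterior of a link in $S^3$, then $P$ is the determinant of the framing matrix with denominators cleared. We also define a constant $C=C(M)$, explicitly in terms of $P$ and the Thurston norm.

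\begin{theorem}\label{intro_multi}
Let $\epsilon>0$, and let $B=I_1\times\cdots\times I_n$ be a box on which $\rho\geq\epsilon$. Suppose that for each $j$, no slope of height at most $C/\epsilon$ lies in the interior of $I_j$. Then $h$ is multilinear on $B$.
\end{theorem}

In other words, on any compact subset of $\cS\setminus\cD$, the dimension of $\hfhat$ is given by finitely many multilinear forms, and is determined by its values on finitely many fillings.

Let $\cL\subset\cS$ be the set of rational multislopes $s$ for which $M(s)$ is an L-space. We say that $\cL$ is \emph{tame} at a point of $\cS$ if, in some neighborhood of that point, it agrees with the set of rational points in a finite, possibly empty, union of boxes.

\begin{theorem}\label{intro_zig}
The set $\cL$ is tame at
\begin{enumerate}
\item every point of $\cS\setminus\cD$, rational or not, and
\item every rational multislope $s$ such that $M(s)$ contains no non-separating sphere.
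\end{enumerate}
\end{theorem}

If $M$ is hyperbolic, then by the hyperbolic Dehn filling theorem, part (2) covers every rational multislope that avoids a finite set of slopes on each $T_i$. The hypothesis on spheres cannot be dropped, as we show at the end of Section \ref{discsec}.

We can also say where the steps of the staircase are. For $s\notin\cD$, let $J(s)$ be the set of indices $j$ for which $s_j$ is rational and has height at most $C/\rho(s)$.

\begin{theorem}\label{intro_rigid}
Let $s\in\cS\setminus\cD$. For a rational multislope $s'$ close enough to $s$, whether $M(s')$ is an L-space depends only on whether $s'_j$ is to the left of, equal to, or to the right of $s_j$, for each $j\in J(s)$.
\end{theorem}

Thus, an L-space filling remains an L-space when we perturb any of its slopes of height greater than $C/\rho(s)$. The order of magnitude $1/\rho(s)$ is optimal.

Our last main result describes the behavior of $h$ as we approach the discriminant. It supplies the second part of Theorem \ref{intro_zig}.

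\begin{theorem}\label{intro_density}
The function $h(s)/(|s_1|\cdots|s_n|)$ on the rational points of $\cS\setminus\cD$ extends to a Lipschitz function $\eta:\cS\to[0,\infty)$. If $s$ is rational and $M(s)$ contains no non-separating sphere, then $\eta(s)>0$.
\end{theorem}

For $n=1$, these results can be extracted from \cite{rr, hrw}. Splitting exact triangles by the adjunction inequality and inducting over the Farey graph is also a known method. We use the vanishing result of Lisca and Stipsicz \cite{ls1}, and the induction follows the one used by Baldwin and Sivek for knots in $S^3$ \cite{bs}. What is new is an estimate that is uniform in the remaining $n-1$ slopes.

One case is left open. We do not determine at which irrational points of $\cD$ the set $\cL$ is tame. It need not be tame there, as $T^2\times I$ shows. By Theorem \ref{intro_density}, it can only fail to be tame where $\eta$ vanishes. It would be interesting to know whether, for hyperbolic $M$, the zeros of $\eta$ lie in finitely many coordinate hyperplanes.

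\section{Background in Heegaard Floer homology}

We collect here the results that we use. Singular homology has integer coefficients unless we say otherwise. For a closed manifold $Y$, we write $h(Y)=\dim_{\F_2}\hfhat(Y)$. Throughout this section, $N$ is a compact, connected, oriented $3$-manifold whose boundary is one torus. Its \emph{rational longitude} is the unique slope that is torsion in $H_1(N)$.

\subsection{The exact triangle and the adjunction inequality}

Let $a,b$ be a basis of $H_1(\bdy N)$, and let $K\subset N(a)$ be the core of the filling. After exchanging $a$ and $b$ if necessary, $a$ and $b$ are a meridian and a longitude of $K$ with the standard relative orientation.

\begin{theorem}[{\cite{os1}, \cite[Theorem 4.5]{os2}}]\label{triangle}
There is an exact triangle
$$\cdots\to\hfhat(N(a))\to\hfhat(N(b))\to\hfhat(N(a+b))\to\hfhat(N(a))\to\cdots$$
whose maps are induced by $2$-handle cobordisms. The first is induced by the cobordism that attaches a $2$-handle along $K$ with framing $b$.
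\end{theorem}

In particular, $h(N(a+b))\leq h(N(a))+h(N(b))$. Every primitive vector with positive coordinates is obtained from $a$ and $b$ by repeatedly replacing one member of a basis by the sum of the two. By induction, and after changing the signs of $a$ and $b$ if necessary,
\begin{equation}\label{subadd}
h(N(pa+qb))\leq |p|\,h(N(a))+|q|\,h(N(b))
\end{equation}
for all coprime $p$ and $q$.

\begin{theorem}[{\cite[Proposition 2.1]{ls1}}]\label{adjunction}
Suppose a cobordism $W$ contains a smooth, closed, connected, oriented surface $\Sigma$ of genus $g\geq1$ with $\Sigma\cdot\Sigma>2g-2$. Then the map on $\hfhat$ induced by $W$ vanishes in every $\mathrm{spin}^c$ structure.
\end{theorem}

The remaining results of this section are needed only in Section \ref{discsec}.

\subsection{Immersed curves}

Hanselman, Rasmussen and Watson associate to $N$ an immersed multicurve with local systems in the punctured torus, and compute the Floer homology of a filling by intersecting it with a line. Pulling the curve tight turns it into finitely many straight segments $v_i$, and gives the following.

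\begin{theorem}[{\cite{hrw}; see Section 7 there}]\label{seminorm}
There is a seminorm on $H_1(\bdy N;\R)$, of the form $\|\alpha\|_N=\sum_i|\alpha\cdot v_i|$, such that $h(N(\alpha))=\|\alpha\|_N$ for every rational slope $\alpha$ other than the rational longitude.
\end{theorem}

\subsection{Twisted coefficients}\label{twistsec}

Let $K_1,\ldots,K_j$ be oriented knots in a closed manifold $Y$. The field $\K=\F_2(t_1,\ldots,t_j)$ is a module over $\F_2[H_2(Y)]$, with $A\in H_2(Y)$ acting by $\prod_i t_i^{A\cdot K_i}$. Define
$$e(Y;K_1,\ldots,K_j)=\dim_\K\hfhat(Y;\K).$$
The twisted chain complexes all come from a single finitely generated free complex over $\F_2[H_2(Y)]$, and the dimension of homology can only go up under specialization. Hence $e(Y;K_1,\ldots,K_j)$ is at most $h(Y)$, and is at least the dimension with coefficients in the fraction field of $\F_2[H_2(Y)]$. The latter is zero if and only if $Y$ contains a non-separating sphere; see \cite{ni} and \cite[Section 2]{al}. We record the consequence that we need.

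\begin{theorem}\label{nonvanish}
We have $e(Y;K_1,\ldots,K_j)\leq h(Y)$. If $Y$ contains no non-separating sphere, then $e(Y;K_1,\ldots,K_j)>0$.
\end{theorem}

Now let $K_1,\ldots,K_j$ lie in the interior of $N$. Let $r,\sigma$ be a basis of $H_1(\bdy N)$, and let $K$ be the core of $N(\sigma)$.

\begin{theorem}[{\cite[Section 9]{os1}, \cite{hm}}]\label{twisted}
For every $k\geq1$, there is an exact triangle whose three terms are
$$\hfhat(N(r);\K),\qquad \hfhat(N(r+k\sigma);\K),\qquad \hfhat\big(N(\sigma);\K[\zeta]/(\zeta^k-1)\big),$$
where $\zeta$ records the intersection number with $K$.
\end{theorem}

The form for general $N$ is proved in the last section of \cite{hm}, with Novikov coefficients twisted by a closed $2$-form. We take the form to be dual to $\sum_i w_iK_i$, with the $w_i$ rationally independent, so that $\K$ is a subfield of the Novikov field. The triangle in \cite{hm} is stated for $\mathit{HF}^+$. It comes from $U$-equivariant chain maps, so it holds for $\hfhat$ as well.

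The complex for $N(\sigma)$ over the principal ideal domain $\K[\zeta^{\pm1}]$ is free, and its homology has rank $e(N(\sigma);K_1,\ldots,K_j,K)$. By the universal coefficient theorem, the third term above has dimension at least $k$ times this rank. Thus,
\begin{equation}\label{growth}
\begin{split}
e(N(r+k\sigma);K_1,\ldots,K_j)\geq{}& k\cdot e(N(\sigma);K_1,\ldots,K_j,K)\\ &-e(N(r);K_1,\ldots,K_j).
\end{split}
\end{equation}

\section{The Euler characteristic of a filling}\label{eulersec}

Let $M$ be as in the introduction, and let $\mathcal K$ be the kernel of $H_1(\bdy M)\to H_1(M)$. By Poincar\'e--Lefschetz duality, $\mathcal K$ is a Lagrangian subgroup of rank $n$. Choose classes $S_1,\ldots,S_n\in H_2(M,\bdy M)$ whose boundaries form a basis of $\mathcal K$.

\begin{defn}
For vectors $s_j\in V_j$, define
$$P(s_1,\ldots,s_n)=\det\,(S_i\cdot s_j)_{i,j}.$$
Let $c_{ij}(s)$ be the $(i,j)$ cofactor of this matrix, and define
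$$D_j(s)=\sum_{i=1}^n c_{ij}(s)\,S_i\in H_2(M,\bdy M;\R).$$
\end{defn}

Up to sign, $P(s)$ is the intersection pairing of $\bdy S_1\wedge\cdots\wedge\bdy S_n$ with $s_1\wedge\cdots\wedge s_n$ in $\Lambda^nH_1(\bdy M;\R)$. These are the Pl\"ucker points of $M$ and of the filling solid tori, so this is the analogue for several tori of the pairing in \cite{pet}. We verify the properties we need directly.

\begin{lemma}\label{euler}
The form $P$ is not identically zero. If $b_1(M)>n$, then no filling of $M$ is a rational homology sphere. If $b_1(M)=n$, then $M(s)$ is a rational homology sphere exactly when $P(s)\neq0$, and in that case
$$|H_1(M(s))|=|\Tors H_1(M)|\cdot|P(s)|.$$
\end{lemma}

\begin{proof}
Let $L=\mathcal K\otimes\R$. For non-zero vectors $s_j$, we have $P(s)=0$ exactly when some non-zero element of $L$ pairs trivially with every $s_j$, i.e. lies in the span of the $s_j$. We find $s$ for which this does not happen, by induction on $n$. Since $L$ is isotropic, it does not contain $V_1$, so we can choose $s_1\notin L$. The image of $L\cap s_1^\perp$ in $V_2\oplus\cdots\oplus V_n$ is Lagrangian. By induction, it meets the span of some $s_2,\ldots,s_n$ trivially. Then $L$ meets the span of $s_1,\ldots,s_n$ trivially.

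Filling $n$ tori lowers $b_1$ by at most $n$, which proves the second claim. If $b_1(M)=n$, then $H_2(M,\bdy M)\cong H^1(M)$ is free of rank $n$ and surjects onto $\mathcal K$, so the $S_i$ form a basis for it. Hence $P(s)$ is the determinant of $s_1,\ldots,s_n$ in $H_1(M)/\Tors$. The last claim follows, since $H_1(M(s))=H_1(M)/\langle s_1,\ldots,s_n\rangle$.
\end{proof}

The class $D_j(s)$ does not depend on $s_j$, and it is multilinear in the other $n-1$ vectors. Expanding the determinant along the $j^{\textrm{th}}$ column gives
\begin{equation}\label{cramer}
\begin{aligned}
D_j(s)\cdot\alpha&=P(s_1,\ldots,s_{j-1},\alpha,s_{j+1},\ldots,s_n)&&\textrm{for }\alpha\in V_j,\\
D_j(s)\cdot s_i&=0&&\textrm{for } i\neq j.
\end{aligned}
\end{equation}

For a compact oriented surface $F$, let $\chi_-(F)$ be the sum of $\max(0,-\chi)$ over its components. Let $x$ be the Thurston seminorm on $H_2(M,\bdy M;\R)$, whose value on an integral class is the minimum of $\chi_-$ over embedded representatives \cite{th}.

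\begin{defn}
Let $C$ be the largest of the numbers $|P(b)|$ and $x(D_j(b))$, where $1\leq j\leq n$ and $b$ ranges over the $2^n$ tuples with $b_i\in\{m_i,\ell_i\}$.
\end{defn}

The next lemma is the source of the uniformity in our results.

\begin{lemma}\label{surface}
Fix $j$, and fix rational slopes $s_i$ for all $i\neq j$. Let $N$ be the result of filling $M$ along these slopes, and set $\Pi=\prod_{i\neq j}|s_i|$. Define $\phi:H_1(\bdy N)\to\Z$ by
$$\phi(\alpha)=P(s_1,\ldots,s_{j-1},\alpha,s_{j+1},\ldots,s_n).$$
Then $|\phi(m_j)|$ and $|\phi(\ell_j)|$ are at most $C\Pi$. Moreover, there is a properly embedded oriented surface $F\subset N$ such that
\begin{enumerate}
\item $F\cdot\alpha=\phi(\alpha)$ for all $\alpha\in H_1(\bdy N)$,
\item $\bdy F$ is a possibly empty union of parallel, coherently oriented, essential curves,
\item $\chi_-(F)\leq C\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
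Expand each $s_i$ in the basis $m_i,\ell_i$. Multilinearity gives the bound on $\phi$. Together with the triangle inequality for $x$, it also gives $x(D_j(s))\leq C\Pi$.

Let $S$ be a norm-minimizing surface in the integral class $D_j(s)$. Cap off its inessential boundary circles with disks, and join adjacent, oppositely oriented boundary circles by annuli. This does not change the class or increase $\chi_-$, and afterwards $S$ meets each torus in parallel, coherently oriented, essential curves. By the second equation in \eqref{cramer}, the curves on $T_i$ have slope $s_i$ for $i\neq j$. Cap them off with meridian disks of the filling solid tori to obtain $F$. Capping does not increase $\chi_-$, and (1) is the first equation in \eqref{cramer}.
\end{proof}

\section{Splitting the exact triangle}\label{splitsec}

In this section, $N$ has a single torus boundary component, and $F\subset N$ is a properly embedded oriented surface whose boundary is a non-empty union of parallel, coherently oriented, essential curves. We write $\phi(\alpha)=F\cdot\alpha$ for $\alpha\in H_1(\bdy N)$.

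\begin{proposition}\label{split}
Let $a,b$ be a basis of $H_1(\bdy N)$ such that $\phi(a)>0$, $\phi(b)>0$, and $\phi(a)+\phi(b)>\chi_-(F)$. Then
$$h(N(a+b))=h(N(a))+h(N(b)).$$
\end{proposition}

\begin{proof}
Discard the closed components of $F$. Since $\bdy F$ is coherently oriented, each remaining component pairs with $H_1(\bdy N)$ by a positive multiple of $\phi$. Both $\phi$ and $\chi_-$ are additive over components, so some component also satisfies the hypotheses. We may therefore assume that $F$ is connected.

Order $a$ and $b$ as in Theorem \ref{triangle}, and let $W$ be the cobordism from $N(a)$ to $N(b)$ that appears there. Set $p=\phi(a)$ and $q=\phi(b)$. Then $[\bdy F]=\pm(pb-qa)$, and we orient $F$ so that the sign is positive. Thus, $\bdy F$ is a torus link in the solid torus $\nu(K)$. With respect to the framing $b$, it is the closure of a braid with $p$ strands and $q(p-1)$ crossings.

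We build a closed surface $\Sigma\subset W$ from three pieces. The first is $F$. The second is the cobordism in $\nu(K)\times I$ from $\bdy F$ to $p$ parallel copies of $b$, which resolves each crossing of the braid with a band. The third is $p$ parallel copies of the core of the $2$-handle. The surface $\Sigma$ is connected and oriented, and
$$-\chi(\Sigma)=-\chi(F)+q(p-1)-p\leq pq+\chi_-(F)-(p+q)<pq.$$
The rational Seifert framing of $K$ is $b-(q/p)a$, so the framing $b$ exceeds it by $q/p$. Since $\Sigma$ runs $p$ times over the $2$-handle,
$$\Sigma\cdot\Sigma=p^2\cdot\frac qp=pq.$$
Hence $\Sigma\cdot\Sigma>2g(\Sigma)-2$. If $\Sigma$ is a sphere, add a trivial handle to it, and note that the inequality persists because $pq>0$. By Theorem \ref{adjunction}, the map induced by $W$ is zero, so the triangle of Theorem \ref{triangle} becomes a short exact sequence.
\end{proof}

Every closed arc $I\subset\mathbb P(H_1(\bdy N;\R))$ is the image of a convex cone, which is unique up to sign. We say that $h$ is \emph{linear on $I$} if $\alpha\mapsto h(N(\alpha))$ agrees with a linear function on the primitive integral vectors of this cone.

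\begin{proposition}\label{onecusp}
Let $k$ be the positive generator of the image of $\phi$. Let $I$ be a closed arc of slopes on which $\phi$ does not vanish. Suppose that the interior of $I$ contains no rational slope $\alpha$ with $|\phi(\alpha)|\leq\max(k,\chi_-(F))$. Then $h$ is linear on $I$.
\end{proposition}

\begin{proof}
Choose a basis $\lambda,\mu$ of $H_1(\bdy N)$ with $\phi(\lambda)=0$ and $\phi(\mu)=k$. Identify the rational slopes other than $\lambda$ with reduced fractions $u/v$, $v>0$, by means of the vectors $u\lambda+v\mu$. Then $\phi(u/v)=kv$. Set
$$Q=\max\big(1,\lfloor\chi_-(F)/k\rfloor\big).$$
A fraction with denominator at most $Q$ has $\phi\leq\max(k,\chi_-(F))$, so it does not lie in the interior of $I$. Hence $I$ lies between two consecutive such fractions $a$ and $b$.

Consecutive terms of a Farey sequence form a basis, and their denominators add up to more than $Q$. Thus,
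$$\phi(a)+\phi(b)\geq k(Q+1)>\chi_-(F),$$
and Proposition \ref{split} applies to $(a,b)$. Its hypotheses are inherited by the pairs $(a,a+b)$ and $(a+b,b)$. By induction, $h(N(pa+qb))=p\,h(N(a))+q\,h(N(b))$ for all coprime $p,q\geq0$.
\end{proof}

\section{Multilinearity and L-space fillings}\label{multisec}

Given a box $B=I_1\times\cdots\times I_n$, fix a convex cone in $V_j$ over each $I_j$, and represent slopes in $I_j$ by vectors in this cone. We say that $h$ is \emph{multilinear on $B$} if it agrees, at the rational points of $B$, with a multilinear form evaluated on the primitive representatives. A \emph{face} of $B$ is a box obtained by replacing some, possibly none, of the $I_j$ by one of their endpoints. The \emph{corners} are the faces that are points.

\begin{proof}[Proof of Theorem \ref{intro_multi}]
Fix $j$ such that $I_j$ is not a point, and fix rational slopes $s_i\in I_i$ for $i\neq j$. Let $N$, $\Pi$, $\phi$ and $F$ be as in Lemma \ref{surface}. Since $\rho\geq\epsilon$ on $B$, we have
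$$|\phi(\alpha)|\geq\epsilon\,|\alpha|\,\Pi$$
for every $\alpha$ in the cone over $I_j$. In particular, $\phi$ does not vanish on $I_j$, and $\bdy F$ is non-empty.

The generator $k$ of the image of $\phi$ divides both $\phi(m_j)$ and $\phi(\ell_j)$, so Lemma \ref{surface} gives
$$\max(k,\chi_-(F))\leq C\Pi.$$
On the other hand, a rational slope $\alpha$ in the interior of $I_j$ has height greater than $C/\epsilon$, so $|\phi(\alpha)|>C\Pi$. The factor $\Pi$ is the same in both estimates. Hence Proposition \ref{onecusp} applies, whatever the heights of the other slopes are, and $h$ is linear in the $j^{\textrm{th}}$ variable on $B$.

Now let $s\in B$ be rational. Write each $s_j$ as a non-negative rational combination of the primitive vectors at the endpoints of $I_j$. Applying linearity in one variable at a time, we get
\begin{equation}\label{corners}
h(s)=\sum_{c}w_c(s)\,h(c),
\end{equation}
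where $c$ ranges over the corners of $B$, and $w_c(s)$ is the product over $j$ of the coefficients of $c_j$ in $s_j$. The right hand side is multilinear in $s$.
\end{proof}

\begin{proposition}\label{faces}
Let $B$ be a box as in Theorem \ref{intro_multi}. A rational point $s\in B$ belongs to $\cL$ if and only if all corners of the smallest face containing $s$ belong to $\cL$.
\end{proposition}

\begin{proof}
If $b_1(M)>n$, then $\cL$ is empty and there is nothing to prove. Otherwise, all fillings in $B$ are rational homology spheres. Set
$$d(s)=h(s)-|H_1(M(s))|\geq0.$$
The form $P$ has constant sign on the product of the cones, so by Lemma \ref{euler} the function $|H_1(M(s))|$ is multilinear on $B$. Hence \eqref{corners} holds with $d$ in place of $h$. The weights $w_c(s)$ are non-negative, and they are positive exactly at the corners of the smallest face containing $s$. Since $\cL\cap B$ is the zero set of $d$, the result follows.
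\end{proof}

\begin{proof}[Proof of Theorem \ref{intro_zig} (1) and Theorem \ref{intro_rigid}]
Let $s\notin\cD$. Choose $0<\epsilon<\rho(s)$ so close to $\rho(s)$ that no integer lies in the interval $(C/\rho(s),C/\epsilon]$. Each torus has only finitely many slopes of height at most $C/\epsilon$. So we can find a box $U=I_1\times\cdots\times I_n$ with $s$ in its interior, such that $\rho\geq\epsilon$ on $U$, and such that the only slopes of height at most $C/\epsilon$ in the arcs $I_j$ are the $s_j$ with $j\in J(s)$.

Cut $I_j$ at $s_j$ for each $j\in J(s)$. This divides $U$ into finitely many boxes, each satisfying the hypotheses of Theorem \ref{intro_multi}. By Proposition \ref{faces}, $\cL\cap U$ is the set of rational points in a union of faces of these boxes, so $\cL$ is tame at $s$.

Suppose that two rational points in the interior of $U$ have the same position relative to $s_j$ for every $j\in J(s)$. Then they lie in a common box of the subdivision, and the smallest face containing them is the same. By Proposition \ref{faces}, either both are in $\cL$ or neither is.
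\end{proof}

\remark The results of this section can be refined by $\mathrm{spin}^c$ structures. Fix $\mathfrak s\in\mathrm{spin}^c(M)$, and replace $\hfhat(M(s))$ by the sum of the summands for the extensions of $\mathfrak s$. The maps in Theorem \ref{triangle} preserve the restriction of a $\mathrm{spin}^c$ structure to $N$, so Proposition \ref{split} holds for this sum, and so does Theorem \ref{intro_multi}. If $b_1(M)=n$, then off $\cD$ the number of extensions is either always zero, or always equal to $|H_1(M(s))|$ divided by the order of the cokernel of $H_1(\bdy M)\to H_1(M)$. Thus Theorem \ref{intro_zig} (1) and Theorem \ref{intro_rigid} also hold for the set of fillings that have one-dimensional Floer homology in every extension of $\mathfrak s$.

\section{The discriminant}\label{discsec}

In this section, we prove Theorem \ref{intro_density} and complete the proof of Theorem \ref{intro_zig}.

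Let $C'$ be the largest value of $h$ on the $2^n$ multislopes with coordinates in $\{m_i,\ell_i\}$. Applying \eqref{subadd} in each variable gives
\begin{equation}\label{upper}
h(s)\leq C'|s_1|\cdots|s_n|
\end{equation}
for every rational $s$. Give $\mathbb P(V_i)$ the metric $\min_\pm|v\pm w|$, where $v$ and $w$ are unit representatives, and give $\cS$ the sum $\delta$ of these metrics. For rational $s\notin\cD$, write $\eta(s)=h(s)/(|s_1|\cdots|s_n|)$.

\begin{lemma}\label{lipschitz}
For rational $s,s'\notin\cD$, we have $|\eta(s)-\eta(s')|\leq C'\delta(s,s')$.
\end{lemma}

\begin{proof}
First suppose that $s$ and $s'$ differ only in the $j^{\textrm{th}}$ coordinate, and let $N$, $\Pi$, $\phi$ and $F$ be as in Lemma \ref{surface}. The rational longitude of $N$ has zero intersection with $F$, whereas $\phi(s_j)$ and $\phi(s_j')$ are non-zero. So Theorem \ref{seminorm} applies to both $s_j$ and $s'_j$. By \eqref{upper}, the inequality $\|\alpha\|_N\leq C'\Pi|\alpha|$ holds for a dense set of directions, and hence for all $\alpha$. Since $\eta(s)=\|s_j\|_N/(\Pi|s_j|)$, and similarly for $s'$, the claim follows from the triangle inequality for $\|\cdot\|_N$.

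In general, consider a third rational multislope $u$, together with the points
$$(u_1,\ldots,u_j,s_{j+1},\ldots,s_n)\quad\textrm{and}\quad(u_1,\ldots,u_j,s'_{j+1},\ldots,s'_n),\qquad 1\leq j\leq n.$$
For each of these points, $P$ is a multilinear function of $u_1,\ldots,u_j$. It is not identically zero, since $P(s)$ and $P(s')$ are non-zero. So all these points avoid $\cD$ for an open dense set of $u$. For such $u$, the first case gives
$$|\eta(s)-\eta(s')|\leq C'\delta(s,u)+C'\delta(u,s').$$
Now let $u$ tend to $s'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro_density}]
The rational points of $\cS\setminus\cD$ are dense in $\cS$, so by Lemma \ref{lipschitz} the function $\eta$ has a unique Lipschitz extension to $\cS$.

Let $\sigma=(\sigma_1,\ldots,\sigma_n)$ be a rational multislope such that $M(\sigma)$ has no non-separating sphere. Complete each $\sigma_i$ to a basis $r_i,\sigma_i$ of $H_1(T_i)$. Since $P\neq0$, the polynomial $P(r_1+y_1\sigma_1,\ldots,r_n+y_n\sigma_n)$ in $y_1,\ldots,y_n$ is non-zero. After adding an integer multiple of $\sigma_i$ to each $r_i$, we may therefore assume that $P(r_1,\ldots,r_n)\neq0$. Set
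$$s(k)=(r_1+k\sigma_1,\ldots,r_n+k\sigma_n).$$
Then $P(s(k))$ is a non-zero polynomial in $k$, so $s(k)\notin\cD$ for large $k$. Also, $s(k)$ converges to $\sigma$ in $\cS$.

Let $K_i$ be the core of the filling of $T_i$ along $\sigma_i$. For $0\leq j\leq n$, define
$$E_j(k)=e\big(M(\sigma_1,\ldots,\sigma_j,s_{j+1}(k),\ldots,s_n(k));K_1,\ldots,K_j\big).$$
Then $E_0(k)=h(s(k))$. The number $E_n=E_n(k)$ does not depend on $k$, and it is positive by Theorem \ref{nonvanish}. Apply \eqref{growth} on the torus $T_j$, with the knots $K_1,\ldots,K_{j-1}$. The subtracted term is at most
$$h(\sigma_1,\ldots,\sigma_{j-1},r_j,s_{j+1}(k),\ldots,s_n(k))$$
by Theorem \ref{nonvanish}, and this is $O(k^{n-j})$ by \eqref{upper}. Hence
$$E_{j-1}(k)\geq k\,E_j(k)-O(k^{n-j}).$$
Combining these inequalities for $j=1,\ldots,n$, we get $h(s(k))\geq k^nE_n-O(k^{n-1})$. Since $|s_i(k)|/k$ converges to $|\sigma_i|$,
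\begin{equation*}
\eta(\sigma)=\lim_{k\to\infty}\eta(s(k))\geq\frac{E_n}{|\sigma_1|\cdots|\sigma_n|}>0.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro_zig} (2)]
By part (1), we may assume that $s\in\cD$. By Lemma \ref{euler}, every point of $\cL$ lies off $\cD$ and satisfies
$$\eta=|\Tors H_1(M)|\cdot\rho.$$
Both sides are continuous on $\cS$, and $\eta(s)>0=\rho(s)$. Hence some neighborhood of $s$ is disjoint from $\cL$.
\end{proof}

Theorem \ref{intro_density} also gives a lower bound for a large family of homology spheres.

\begin{corollary}
Let $L$ be an $n$-component link in an integer homology sphere $Y$, with pairwise linking numbers zero. Suppose that the $0$-surgery on $L$ contains no non-separating sphere. Then there is a constant $c>0$ such that
$$\dim\hfhat\big(Y_{1/q_1,\ldots,1/q_n}(L)\big)\geq c\,|q_1\cdots q_n|$$
whenever all the $|q_i|$ are sufficiently large.
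\end{corollary}

\begin{proof}
These fillings are homology spheres, so their multislopes lie off $\cD$. As the $|q_i|$ grow, the multislopes converge to the $0$-framing, where $\eta$ is positive.
\end{proof}

We finish with an example showing that the hypothesis in Theorem \ref{intro_zig} (2) is needed, and that the bound in Theorem \ref{intro_rigid} has the right order.

\example Let $M$ be the product of a pair of pants and a circle. Choose coordinates so that for $r_i=p_i/q_i\in(0,1)$, the filling $M(r_1,r_2,r_3)$ is the Seifert fibered space with invariants $(-1;r_1,r_2,r_3)$. Then
$$|P|=q_1q_2q_3\,|r_1+r_2+r_3-1|.$$
By \cite{jn, na, ls3}, a rational point of $(0,1)^3\setminus\cD$ is not in $\cL$ exactly when there are coprime integers $0<a<m$ such that, after permuting the coordinates,
$$r_1<\frac am,\qquad r_2<\frac{m-a}{m},\qquad r_3<\frac1m.$$
For $m\geq2$, consider the point $c_m=\left(\frac1m,\frac{m-1}m,\frac1m\right)$. If it satisfied these inequalities for some pair $(a',m')$, then a fraction with denominator $m'$ would lie strictly between $\frac{m-1}m$ and $1$. This forces $m'>m$, and then no coordinate of $c_m$ is less than $1/m'$, a contradiction. So $c_m\in\cL$. On the other hand, if we decrease all three coordinates of $c_m$ slightly, we leave $\cL$.

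The coordinates of $c_m$ have heights between $m$ and $2m$, and $\rho(c_m)$ is comparable to $1/m$. Hence the bound $C/\rho(s)$ in the definition of $J(s)$ cannot be replaced by one that is $o(1/\rho(s))$ as $\rho(s)\to0$. Last, the points $c_m$ converge to $(0,1,0)$, where the filling is $S^1\times S^2$. Boxes are closed and $S^1\times S^2$ is not an L-space, so $\cL$ is not tame at this point.

\end{document}
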